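\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\cost}{\delta}

\title{A short proof of the $\bigo(\sqrt{n})$ bound\\ for distance labeling in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distance labeling, every node of a graph receives a binary string, and the strings of any two nodes must
determine how far apart they are. Gawrychowski and Uzna\'nski proved that $\bigo(\sqrt{n})$ bits per node suffice
in unweighted undirected planar graphs on $n$ nodes, by filling the faces with recursive gadgets and applying
Miller's cycle separator theorem. We give a proof that needs neither the gadgets nor any separator theorem.
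We allow a cycle to cross a face of size $s$ at cost $2\sqrt{s}$, take the cheapest balanced cycle, and bound
its cost by comparing two areas.
\end{abstract}

\section{Introduction}

A distance labeling scheme for a class of graphs gives each node of a graph $G$ from the class a binary string,
called its label. A decoder that sees only the labels of $u$ and $v$ must return their distance $\cost_G(u,v)$.
The size of the scheme is the length of the longest label, as a function of the number $n$ of nodes. The graphs
to be labeled in this note are simple, unweighted and undirected. The optimal size is $\Theta(n)$ for general
graphs and $\Theta(\log^2 n)$ for trees, see~\cite{GPPR}.

For planar graphs, Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} placed the optimal size between
$\Omega(n^{1/3})$ and $\bigo(\sqrt{n}\log n)$. Gawrychowski and Uzna\'nski~\cite{GU16} (see also~\cite{GU21})
lowered the upper bound to $\bigo(\sqrt{n})$. In December 2026, Alstrup and Jensen~\cite{AJ} and, independently,
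Rotbart and Adjiashvili~\cite{RA} reached $n^{1/3}\log^{\bigo(1)}n$. These two results are much stronger, but they
add to the separator machinery a delicate recursive compression of distance sequences, and~\cite{GU16} is the
simplest earlier route to $\bigo(\sqrt{n})$ that we know of.

We give a simpler proof of the $\bigo(\sqrt{n})$ bound. The labels keep the format of~\cite{GPPR,GU16}. What we
replace is the construction of the separator, where all the difficulty lies. In~\cite{GU16} it takes a recursively
defined gadget, a double induction on distances in the gadget, and Miller's cycle separator theorem~\cite{Miller}.
We take a shortest balanced cycle for a suitable choice of edge lengths, and analyze it using only Euler's formula
and textbook facts about discs.

The analysis adapts known ideas. Alon, Seymour and Thomas~\cite{AST} proved the planar separator theorem by means
of an extremal cycle without shortcuts. Closest to our argument is Papasoglu's bound on the Cheeger constant of a
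sphere~\cite[Proposition~2.3]{Papasoglu}: he takes a shortest curve with at least a quarter of the area on each
side, and applies Besicovitch's inequality~\cite{Besicovitch} to the larger side. Mapping a disc to the plane by
two distance functions, as we do, is the standard proof of that inequality. Separators bounded by the Euclidean
norm of the face sizes or of the node costs appear in the work of Gazit and Miller~\cite{GM} and
Djidjev~\cite{Djidjev}. Our contribution is the observation that, when crossing a face costs about the square root
of its size, the extremal argument directly produces the separator needed for short labels.

\section{Previous scheme}

Let $G$ be a connected planar graph on $n$ nodes. We call a set $S$ of nodes a \emph{separator} if no connected
component of $G\setminus S$ has more than $\frac34 n$ nodes. (The customary fraction is $\frac23$, but the choice
affects only constant factors.) In the scheme of~\cite{GPPR}, a node records its distances to all nodes of $S$,
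followed by its recursively built label in its component of $G\setminus S$. The Lipton--Tarjan theorem~\cite{LT}
provides $|S|=\bigo(\sqrt{n})$, which leads to $\bigo(\sqrt{n}\log n)$ bits.

The idea of~\cite{GU16} is to order $S$ as $u_1,\ldots,u_k$ and to let a node $v$ record the differences
$\cost_G(v,u_{i+1})-\cost_G(v,u_i)$. Such a difference is at most $\cost_G(u_i,u_{i+1})$ in absolute value, so one
wants a small separator with $\sum_i\log\cost_G(u_i,u_{i+1})=\bigo(\sqrt{n})$. The obstacle is that consecutive
nodes of a separator may lie far apart on a large face. For this reason, in~\cite{GU16} every face is filled with
a gadget that has small faces and shrinks distances at most to their logarithms, and Miller's theorem is applied
to the resulting graph.

It turns out to be easier to prove the bound with square roots in place of logarithms. Informally, a face of size
$s$ will behave like a square of side $\sqrt{s}$, and these squares have total area $\bigo(n)$.

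\section{Simplified scheme}

We draw graphs on the sphere, where every simple cycle bounds two closed discs. Our one further tool is the fact
that a disc does not retract onto its boundary, in the following form.

\begin{theorem}[see {\cite[Corollary~2.15]{Hatcher}}]
\label{thm:cover}
If a continuous map $\varphi$ from a closed disc $D$ to $\mathbb{R}^2$ takes the boundary of $D$ bijectively onto
the boundary of a square $Q$, then $\varphi(D)\supseteq Q$.
\end{theorem}

(If a point of $Q$ were missed, projecting away from it onto the boundary of $Q$ would yield a retraction.)
We will use this to construct the following separator.

\begin{lemma}
\label{lem:separator}
Every connected planar graph $G$ on $n\ge2$ nodes has a separator $S=\{u_1,\ldots,u_k\}$ with
$$\sum_{i=1}^{k-1}\sqrt{\cost_G(u_i,u_{i+1})}\le 21\sqrt{n}.$$
\end{lemma}

The proof takes place in an auxiliary graph $H$. Fix a drawing of $G$, and let $|f|$ be the length of the boundary
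walk of a face $f$. By Euler's formula, $\sum_f|f|=2|E(G)|<6n$. To obtain $H$, put a new node $z_f$ in every face
$f$ and join it by a \emph{spoke} to each of the $|f|$ corners of $f$. (A node repeated on the boundary walk gets
parallel spokes, and two parallel edges count as a cycle.) Every face of $H$ is a triangle formed by an edge of
$G$ and two spokes. We regard edges as segments:
\begin{center}
an edge of $G$ has length $1$, and a spoke in $f$ has length $\sqrt{|f|}$.
\end{center}

From now on, a \emph{disc} is one of the two closed sides of a simple cycle of $H$. Its \emph{weight} is the number
of nodes of $G$ in it, boundary included. A simple cycle is \emph{balanced} if both its sides have weight at least
$n/4$. For points $x,y$ on the edges in a disc $D$, let $d_D(x,y)$ be the length of a shortest route from $x$ to
$y$ along the edges in $D$.

\begin{lemma}
\label{lem:cycle}
There is a balanced cycle $C$ with a side $D$ such that, for all points $x,y\in C$, the distance $d_D(x,y)$ equals
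the distance from $x$ to $y$ along $C$.
\end{lemma}

\begin{proof}
A \emph{crosscut} of a disc is a path of $H$ that joins two distinct boundary nodes and otherwise runs in the
interior. It splits the disc into two smaller discs, and
\begin{equation}
\text{if the disc has weight at least $n/2$, then one of the two has weight at least $n/4$.}\tag{$*$}
\end{equation}

We first check that a balanced cycle exists. Take an inclusion-minimal disc of weight at least $n/4$. If it is a
single face of $H$, the opposite side contains all nodes. If not, take a face of $H$ in the disc with an edge on
the boundary. Its other two edges are not both on the boundary, so they contain a crosscut. By $(*)$ and
minimality the disc has weight less than $n/2$, and the opposite side has weight more than $n/2$. In both cases
the boundary is balanced.

Now let $C$ be a shortest balanced cycle, and $D$ a side of $C$ of weight at least $n/2$. By $(*)$, any crosscut
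$P$ of $D$ cuts off a disc $D'\subseteq D$ of weight at least $n/4$. The side opposite to $D'$ contains the side
opposite to $D$, so the boundary of $D'$ is balanced. This boundary arises from $C$ by replacing an arc with $P$,
so that arc is no longer than $P$. A path in $D$ between two points of $C$ consists of pieces of $C$ and
crosscuts, and can therefore be rerouted along $C$ without getting longer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separator}]
Take $C$ and $D$ from Lemma~\ref{lem:cycle}, and let $S$ consist of the nodes $u_1,\ldots,u_k$ of $G$ on $C$, in
cyclic order. A component of $G\setminus S$ does not meet $C$, so it misses one closed side of $C$, and with it at
least $n/4$ nodes. Thus $S$ is a separator. From $u_i$ to $u_{i+1}$, the cycle follows either an edge of $G$ or two
spokes in a face $f$, and in the latter case $\cost_G(u_i,u_{i+1})\le|f|$. Either way, this part of $C$ has length
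at least $\sqrt{\cost_G(u_i,u_{i+1})}$. It remains to bound the length of $C$, which we denote by $4q$.

Choose points $a,b\in C$ at distance $q$ along $C$, and map the edges in $D$ to $\mathbb{R}^2$ by
$$\varphi(x)=\bigl(d_D(a,x),\,d_D(b,x)\bigr).$$
For $x\in C$ both coordinates are distances along $C$. Hence, as $x$ goes around $C$, the point $\varphi(x)$ moves
along the straight segments
$$(0,q)\to(q,0)\to(2q,q)\to(q,2q)\to(0,q),$$
and traces once the boundary of a square $Q$ of area $2q^2$.

Consider a face of $H$ in $D$, and let $z_f$ be its new node. Every point on the boundary of this triangle is
within $d_D$-distance $\sqrt{|f|}+\frac12\le\frac32\sqrt{|f|}$ of $z_f$. By the triangle inequality, $\varphi$ maps
it into the axis-parallel square $B_f$ with center $\varphi(z_f)$ and side $3\sqrt{|f|}$. As $B_f$ is convex,
$\varphi$ extends continuously over the triangle with values in $B_f$. Doing this for all triangles defines
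$\varphi$ on the whole of $D$, so by Theorem~\ref{thm:cover} the squares $B_f$ cover $Q$. There is at most one of
them for each face $f$ of $G$, and comparing areas gives
$$2q^2\le\sum_f 9|f|<54n.$$
Therefore $4q<21\sqrt{n}$.
\end{proof}

The labeling scheme now follows in the same way as in~\cite{GU16}.

\begin{theorem}
\label{thm:main}
Unweighted undirected planar graphs on $n$ nodes have distance labels of $\bigo(\sqrt{n})$ bits.
\end{theorem}

\begin{proof}
We write an integer $t$ in a self-delimiting code of $\bigo(\log(2+|t|))$ bits~\cite{Elias}. By starting each label
with the number of its connected component, we may assume that $G$ is connected. Take $S=\{u_1,\ldots,u_k\}$ from
Lemma~\ref{lem:separator}, or $S=V(G)$ if $n=1$, and let $G_1,G_2,\ldots$ be the components of $G\setminus S$. The
label of $v$ lists $k$, the distance $\cost_G(v,u_1)$, and the differences $\cost_G(v,u_{i+1})-\cost_G(v,u_i)$ for
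$1\le i<k$. If $v\in S$, it ends with $0$. If $v\in G_j$, it continues with $j$ and the recursively constructed
label of $v$ in $G_j$.

From the labels of $v$ and $v'$, the decoder computes $\min_i\bigl(\cost_G(v,u_i)+\cost_G(v',u_i)\bigr)$. If both
nodes lie in the same $G_j$, it also computes $\cost_{G_j}(v,v')$ recursively and keeps the smaller value. Each
value is the length of a walk from $v$ to $v'$ in $G$, and a shortest path either meets $S$ or stays in one $G_j$,
so the answer is $\cost_G(v,v')$.

The $i$-th difference has absolute value at most $\cost_G(u_i,u_{i+1})$, which is a positive integer, so it takes
$\bigo\bigl(\sqrt{\cost_G(u_i,u_{i+1})}\bigr)$ bits. By Lemma~\ref{lem:separator} the differences take
$\bigo(\sqrt{n})$ bits together, and the other three integers take $\bigo(\log(2+n))$ bits. Summing over the levels
of the recursion, a label has $\sum_{h\ge0}\bigo\bigl(\sqrt{(3/4)^h n}\bigr)=\bigo(\sqrt{n})$ bits.
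\end{proof}

\end{document}
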